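\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{The Prophet Inequality under $k$-wise Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a gambler who inspects nonnegative rewards one at a time and may keep one of them. If the rewards are independent, she can secure half of their expected maximum. We ask how much independence this guarantee requires, and find that no finite order is enough: for every $k$ there are $k$-wise independent rewards on which every stopping rule earns strictly less than half, even if the joint distribution is known. We also determine the order of the shortfall, which is $\Theta(k^{-2})^{k}$. This rate is attained by a randomized rule that uses only the marginal distributions, and it is not attained by any single-threshold rule. For pairwise independent rewards, we lower the best known upper bound on the guarantee from $525/1109\approx0.4734$ to $36/77\approx0.4675$.
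\end{abstract}

\section{Introduction}

The classical theory of prophet inequalities, which goes back to \citet{ks}, compares a gambler who must accept or reject each reward on arrival with a prophet who sees all rewards in advance. Its central result is that the gambler can earn half as much as the prophet, and \citet{sc} showed that a single threshold suffices. These results rest on mutual independence of the rewards. Some such assumption is needed, since no constant guarantee holds under arbitrary dependence \citep{hk}. But mutual independence restricts the joint behavior of all the rewards at once, which is more than data can usually confirm.

How much independence does the gambler need? A natural way to measure it is to require only that any $k$ of the rewards be independent. Let $\rho_k$ be the best fraction of the prophet's payoff that can be guaranteed under this requirement, for any number of rewards. It is known that $\sqrt2-1\le\rho_2\le525/1109$. This leaves open whether pairwise independence is exceptional, so that the constant $1/2$ returns at some finite $k$. It also leaves open how fast $\rho_k$ approaches $1/2$ if it does not.

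We answer both questions. For every $k\ge2$,
\begin{equation}\label{eq:main}
\frac1{60}\left(\frac{1}{20k^{2}}\right)^{k}\;\le\;\frac12-\rho_k\;\le\;2\left(\frac{222}{(k-1)^{2}}\right)^{k-1}.
\end{equation}
The left inequality holds against a gambler who knows the joint distribution. The right inequality is achieved by a gambler who knows only the marginals.

We first construct the bad distributions. A sure reward is followed by a block of moderate rewards and then by a rare jackpot. Nature makes the jackpot slightly more likely when exactly one moderate reward appears. To conceal this dependence from every set of $k$ variables, nature adds rare bursts of up to $10k^2$ moderate rewards. For $k=2$ and $k=3$, versions of the construction give $\rho_2\le36/77$ and $\rho_3\le12/25$.

We then construct the stopping rule. The gambler gives each observation a weight, and stops once the total weight exhausts a random budget. The distribution of the budget is chosen so that her probability of continuing is almost a sum of functions of a few rewards each. Nature cannot affect the expectation of such a sum. A single threshold cannot do as well: its shortfall is at least $k^{-(1+o(1))k}$, against $k^{-(2+o(1))k}$ in (\ref{eq:main}).

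Our work belongs to the literature on prophet inequalities with dependent rewards, which includes \citet{rsc} on negative dependence and \citet{isw} on linear correlations. The three closest papers concern pairwise independence.

\citet{cglw} prove the guarantee $\sqrt2-1$ for pairwise independent rewards, using a single threshold. \citet{ghkl} study pairwise independent contention resolution. Among other results, they show that rules with a separate threshold for each reward cannot guarantee more than $2\sqrt5-4\approx0.4721$. Our bound of $36/77$ is smaller and applies to all stopping rules.

\citet[Theorem 4.1]{aw} show that no stopping rule, even one that knows the joint distribution, guarantees more than $525/1109$ under pairwise independence. The three-stage layout of our instances is the same as theirs. What is new is the law of the middle stage, which gives a smaller constant for $k=2$ and a gap for every $k$. To our knowledge, it was not known that $\rho_k<1/2$ for any $k\ge3$.

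Our tools have several sources. The relation between degree $k$ and range $k^2$ is familiar from approximate inclusion--exclusion \citep{ln} and from the approximate degree of the OR function \citep{ns}. Interpolation at squares follows \citet{spalek}. \citet{knw} use functions with compactly supported Fourier transform to control the effect of limited independence. We use such a function of the \emph{square root} of a sum, which is what produces the exponent $2k$. Finally, comparing a payoff with a function whose mean is fixed by nature's constraints goes back to \citet{scarf}. \citet{carrasco} and \citet{che} choose a seller's randomization to make such a comparison tight under moment constraints.

Section \ref{sec:model} sets out the model. Section \ref{sec:nature} constructs nature's distributions, and Section \ref{sec:rule} constructs the gambler's rule. Section \ref{sec:conc} concludes. The longer proofs are in the Appendix.

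\section{Model}\label{sec:model}

An \emph{instance} is a finite sequence of nonnegative random variables $X_i$ with finite means and $\E\max_iX_i>0$. It is \emph{$k$-wise independent} if any $k$ or fewer of the variables are mutually independent. Throughout, $k\ge2$.

The gambler observes the variables in order. A \emph{stopping rule} $\tau$ decides whether to stop at $i$ using the observations up to $i$ and independent private randomness. The gambler receives $X_\tau$. If she never stops, we write $\tau=\infty$ and $X_\infty=0$. The \emph{optimal guarantee} is
\[
\rho_k=\inf\;\sup_\tau\frac{\E X_\tau}{\E\max_iX_i},
\]
where the infimum is over $k$-wise independent instances of any length. Since the supremum is inside the infimum, the rule may depend on the joint distribution.

A \emph{single-threshold rule} has parameters $t\ge0$ and $s\in[0,1]$. Until it stops, it accepts any reward above $t$, rejects any reward below $t$, and accepts each reward equal to $t$ independently with probability $s$.

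\section{Nature's Distributions}\label{sec:nature}

In this section we bound $\rho_k$ from above. We reduce nature's problem to the choice of two distributions on the integers, work through the pairwise case, and then treat general $k$.

\subsection{Three-stage instances}

Fix $n\ge k$ and $p\in(0,1)$, and let $\beta$ be the binomial distribution with parameters $(n,p)$. We say that a distribution $P$ on $\{0,\dots,n\}$ \emph{matches $\beta$ to order $r$} if every polynomial of degree at most $r$ has the same mean under $P$ and $\beta$.

Draw $N\sim P$, and let $B\in\{0,1\}^n$ be uniform among the vectors with $N$ ones. Any $j$ given coordinates of $B$ all equal one with probability $\E\binom Nj/\binom nj$. Hence, if $P$ matches $\beta$ to order $r$, the coordinates are $r$-wise independent with mean $p$.

\begin{lem}\label{lem:stage}
Suppose that $P$ matches $\beta$ to order $k$ and $Q$ matches $\beta$ to order $k-1$. Let $v>0$ and
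\begin{equation}\label{eq:c}
c\;\ge\;1+\sum_{j\ge1}\bigl(vP(j)-Q(j)\bigr)^+ .
\end{equation}
Then $\rho_k\le c/D$, where $D=1+cP(0)+v(1-P(0))$.
\end{lem}

\begin{proof}
Suppose first that $P$ has full support, and take $0<\epsilon<\min_jP(j)$. Let $J\in\{0,1\}$ equal one with probability $\epsilon$. Draw $N$ from $Q$ if $J=1$, and from $(P-\epsilon Q)/(1-\epsilon)$ if $J=0$. Given $(N,J)$, draw $B$ uniformly among the vectors with $N$ ones. Then $N\sim P$, so the $B_i$ are $k$-wise independent. Any $k-1$ of them have the same law conditional on $J=1$ as they have unconditionally. Thus the instance
\begin{equation}\label{eq:instance}
X_0=c,\qquad X_i=vB_i\quad(1\le i\le n),\qquad X_{n+1}=J/\epsilon
\end{equation}
is $k$-wise independent.

Consider a rule that rejects $X_0$. Let $f(b)$ be the probability that it accepts a positive reward in the middle stage when $B=b$. This probability does not depend on $J$, and $f(0)=0$. Let $f_j\in[0,1]$ be the average of $f$ over vectors with $j$ ones. The rule earns at most
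\[
v\sum_{j\ge1}P(j)f_j+1-\sum_{j\ge1}Q(j)f_j\;\le\;c .
\]
Accepting $X_0$ earns $c$, so no rule earns more than $c$.

The prophet can take $X_{n+1}$ if $J=1$. Otherwise he can take $v$ if $N\ge1$ and $c$ if $N=0$. He earns at least $D-\epsilon\max\{c,v\}$, and we let $\epsilon\to0$.

If $P$ lacks full support, apply this argument to $(1-\eta)P+\eta\beta$ and $c+\eta v$, and let $\eta\to0$.
\end{proof}

\subsection{Pairwise example}

Let $k=2$ and $p=1/n$, so that one moderate reward appears on average. Given the jackpot, nature must preserve only this mean. She can therefore let $Q$ be the point mass at one, in which case a gambler who takes the first moderate reward never collects the jackpot.

Unconditionally, nature must also preserve $\E N(N-1)=1-1/n$. She does so with bursts of four rewards:
\[
P(4)=\kappa,\qquad P(1)=1-4\kappa,\qquad P(0)=3\kappa,\qquad\text{where }\kappa=\frac{n-1}{12n}.
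\]
As $n\to\infty$, these probabilities tend to $1/12$, $2/3$ and $1/4$. Take $v=3/2$, and let $c$ satisfy (\ref{eq:c}) with equality. Then $c\to9/8$ and $D\to1+\frac9{32}+\frac98=\frac{77}{32}$, so that $c/D\to36/77$.

The case $k=3$ is similar. Keep $p=1/n$. Let $Q(1)=1-1/n$ and $Q(n)=1/n^2$, and let
\[
P(3)=\frac{(n-1)(n-2)}{6n^2},\qquad P(2)=\frac{n-1}{n^2},\qquad P(1)=1-2P(2)-3P(3).
\]
Both distributions put their remaining mass on zero. Comparing factorial moments shows that $Q$ matches $\beta$ to order two and $P$ to order three. With $v=2$, we have $P(1)\to1/2$, $P(0)\to1/3$, $c\to4/3$ and $D\to25/9$. We have proved the following.

\begin{prop}\label{prop:small}
$\rho_2\le36/77$ and $\rho_3\le12/25$.
\end{prop}

\subsection{Independence of arbitrary order}

In the pairwise example, nature gains because $Q(1)>P(1)$. This lets her raise the moderate reward without making a lone one worth taking. She loses where $P(j)>Q(j)$ for $j\ge2$, because the gambler can wait for a burst. For general $k$, we look for a signed measure $P-Q$ that annihilates polynomials of degree at most $k$, is negative at one, and has much less mass on $\{2,3,\dots\}$.

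\paragraph{The perturbation.}
Write $[j]$ for the unit mass at $j$. Let $\lambda_0,\dots,\lambda_k$ be the Lagrange weights that express the value at $1$ of a polynomial of degree at most $k$ through its values at $0,10,40,\dots,10k^2$. The signed measure
\begin{equation}\label{eq:sigma}
\sigma=\sum_{i=0}^k\lambda_i\,[10i^2]-[1]
\end{equation}
annihilates these polynomials. Because the nodes grow quadratically, the weights with $i\ge1$ have total absolute value below $1/3$, whatever $k$ is.

\paragraph{Its size.}
Moving mass out to $10k^2$ changes the first $k$ moments, and the change must be offset near zero, where $\beta$ has mass to spare. This is possible for a multiple of $\sigma$ of order $(20k^2)^{-k}$.

\begin{lem}\label{lem:perturb}
Let $n=10k^2$, $p=1/(2n)$ and $\delta=\frac13(20k^2)^{-k}$. There are distributions $P$ and $Q$, both matching $\beta$ to order $k$, such that
\[
Q(1)-P(1)=\delta\qquad\text{and}\qquad\sum_{j\ge2}|P(j)-Q(j)|\le\delta/3 .
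\]
\end{lem}

\begin{proof}
See Appendix \ref{app:perturb}.
\end{proof}

\begin{thm}\label{thm:upper}
For every $k\ge2$, $\;\rho_k\le\frac12-\frac1{60}(20k^2)^{-k}$.
\end{thm}

\begin{proof}
Take $P$, $Q$ and $\delta$ from Lemma \ref{lem:perturb}. For $N\sim P$, write $\pi=\Prob(N\ge1)$ and $\pi_2=\Prob(N\ge2)$. Since $\E N=1/2$ and $\E N(N-1)\le1/4$,
\[
\pi\le\tfrac12,\qquad \pi_2\le\tfrac18,\qquad P(1)\ge\E N-\E N(N-1)\ge\tfrac14 .
\]
Set
\[
d=\frac{\delta}{P(1)},\qquad v=1+d,\qquad \ell=\frac\delta3+d\pi_2,\qquad c=1+\ell .
\]
Then $vP(1)=Q(1)$. For $j\ge2$, we have $(vP(j)-Q(j))^+\le dP(j)+|P(j)-Q(j)|$. So (\ref{eq:c}) holds. Using $d\pi=\delta+d\pi_2$ and $d\pi_2\le\delta/2$, we obtain
\[
D-2c=d\pi-(1+\pi)\ell=\delta-(1+\pi)\frac\delta3-\pi d\pi_2\;\ge\;\frac\delta4 .
\]
Since $\delta<10^{-4}$ and $c\le1+\delta$, Lemma \ref{lem:stage} gives $\rho_k\le c/(2c+\delta/4)\le\frac12-\frac{\delta}{20}$.
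\end{proof}

\section{A Robust Stopping Rule}\label{sec:rule}

In this section we show that the rate in Theorem \ref{thm:upper} is the correct one. Fix a $k$-wise independent instance $X_1,\dots,X_n$. We write $\E^\circ$ and $\Prob^\circ$ for expectation and probability in the mutually independent instance with the same marginals.

\paragraph{Ranks.}
The gambler draws independent uniform variables $U_i\in[0,1]$ and gives observation $i$ the rank $R_i=G(X_i,U_i)$, where
\[
G(y,w)=\sum_j\Prob(X_j>y)+w\sum_j\Prob(X_j=y).
\]
Small ranks correspond to large rewards. The randomized probability integral transform, applied to the average of the marginals, shows that
\begin{equation}\label{eq:rank}
\sum_i\Prob(R_i\le u)=u\qquad(0\le u\le n),
\end{equation}
and that there is a nonincreasing function $\theta$ with $X_i=\theta(R_i)$ almost surely for all $i$. The ranks are $k$-wise independent.

\paragraph{The budget.}
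Define
\[
\varphi(y)=\frac{6(y-\sin y)}{y^3},\quad\varphi(0)=1,\qquad\qquad q(z)=\varphi(\sqrt z)^2\quad(z\ge0).
\]

\begin{lem}\label{lem:q}
The function $q$ is smooth and nonincreasing on $[0,\infty)$, with $q(0)=1$. It satisfies $0\le q(z)\le(7.5/z)^2$ and, for every $r\ge1$,
\[
\sup_{z\ge0}|q^{(r)}(z)|\le\frac{4^r\,r!}{(2r)!}.
\]
\end{lem}

\begin{proof}
See Appendix \ref{app:q}.
\end{proof}

The gambler draws an independent budget $T>0$ with $\Prob(T>z)=q(z)$.

\paragraph{The rule.}
Given a cutoff $x\in(0,1]$, let
\[
W_i=\frac{15}{\sqrt{R_i}}\,1_{\{R_i\le x\}},\qquad Z_i=W_1+\dots+W_i,\qquad \tau=\min\{i:Z_i\ge T\},
\]
with $Z_0=0$. By (\ref{eq:rank}), $\sum_i\E W_i=30\sqrt x\le30$. Conditional on the ranks, the rule stops at $i$ with probability $q(Z_{i-1})-q(Z_i)$. When $R_i\le x$, Lemma \ref{lem:q} gives $q(Z_i)\le q(W_i)\le R_i/4$, and so
\begin{equation}\label{eq:accept}
\Prob(\tau=i\mid R_1,\dots,R_n)\ge q(Z_{i-1})-R_i/4 .
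\end{equation}

The rule sometimes passes over a good reward, which costs the term $R_i/4$. The next lemma shows that, under mutual independence, this cost is covered by the higher probability of reaching early rewards. Write $S_i=\E^\circ q(Z_{i-1})$.

\begin{lem}\label{lem:indep}
There is a cutoff $x\in(0,1]$ with $\E^\circ q(Z_n)=1/2$. For this cutoff and every $u\in[0,x]$,
\begin{equation}\label{eq:level}
\sum_i\E\bigl[(S_i-R_i/4)\,1_{\{R_i\le u\}}\bigr]\ge\frac u2 .
\end{equation}
\end{lem}

\begin{proof}
See Appendix \ref{app:indep}.
\end{proof}

We use this cutoff from now on. It depends only on the marginals, and not on their order. The rapid decay of the derivatives of $q$ implies that nature can barely change the probability of continuing.

\begin{lem}\label{lem:fool}
Let $r\ge1$, and let $W_1,\dots,W_m$ be any nonnegative, $r$-wise independent variables with $\sum_i\E W_i\le30$. Then
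\[
\Bigl|\E\,q\Bigl(\sum_iW_i\Bigr)-\E^\circ q\Bigl(\sum_iW_i\Bigr)\Bigr|\le\frac{2\cdot120^r}{(2r)!}.
\]
\end{lem}

\begin{proof}
See Appendix \ref{app:fool}.
\end{proof}

\begin{thm}\label{thm:lower}
Let $\varepsilon_k=2\cdot120^{k-1}/(2k-2)!$. On every $k$-wise independent instance, the rule above satisfies
\[
\E X_\tau\ge\Bigl(\frac12-\varepsilon_k\Bigr)\,\E\max_iX_i .
\]
\end{thm}

\begin{proof}
We may assume $\varepsilon_k<1/2$. Lemma \ref{lem:fool} with $r=k-1$ gives
\[
\Prob(\tau<\infty)=1-\E q(Z_n)\ge\tfrac12-\varepsilon_k .
\]
Conditional on $R_i$, the weights $W_1,\dots,W_{i-1}$ are $(k-1)$-wise independent, with unchanged marginals. The same lemma therefore gives $\E[q(Z_{i-1})\mid R_i]\ge S_i-\varepsilon_k$ almost surely. Combining this with (\ref{eq:rank}), (\ref{eq:accept}) and (\ref{eq:level}),
\begin{equation}\label{eq:dom}
\Prob(\tau<\infty,\;R_\tau\le u)\ge\bigl(\tfrac12-\varepsilon_k\bigr)u\qquad(0\le u\le x).
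\end{equation}

Let $t=\theta(x)$. The rule stops only at an observation of positive weight, so $X_\tau\ge t$ whenever it stops. For $y>t$, the set $\{s:\theta(s)>y\}$ is empty or is an interval with left endpoint $0$. Its length $u(y)$ is at most $x$. By (\ref{eq:rank}), ranks have no atoms and $u(y)=\sum_i\Prob(X_i>y)$. Hence (\ref{eq:dom}) yields
\[
\E X_\tau=t\,\Prob(\tau<\infty)+\int_t^\infty\Prob(X_\tau>y)\,dy\ge\Bigl(\frac12-\varepsilon_k\Bigr)\Bigl(t+\sum_i\E(X_i-t)^+\Bigr).
\]
Finally, $\max_iX_i\le t+\sum_i(X_i-t)^+$.
\end{proof}

\begin{cor}\label{cor:rate}
The bounds (\ref{eq:main}) hold, so $(\frac12-\rho_k)^{1/k}=\Theta(k^{-2})$. As $\varepsilon\to0$, the least $k$ with $\rho_k\ge\frac12-\varepsilon$ is
\[
\Bigl(\frac12+o(1)\Bigr)\frac{\ln(1/\varepsilon)}{\ln\ln(1/\varepsilon)} .
\]
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:upper} and \ref{thm:lower}, using $(2r)!\ge(2r/e)^{2r}$ and $30e^2<222$. The last claim follows by inverting $-\ln(\frac12-\rho_k)=2k\ln k+O(k)$.
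\end{proof}

Under mutual independence, a single threshold attains the optimal guarantee. Under $k$-wise independence it does not attain even the optimal rate.

\begin{prop}\label{prop:threshold}
For every $k\ge2$ there is a $k$-wise independent instance on which no single-threshold rule earns more than the fraction $\frac12-\frac1{20}(8k+8)^{-(k+1)}$ of the prophet's payoff.
\end{prop}

\begin{proof}
See Appendix \ref{app:threshold}.
\end{proof}

To come within $\varepsilon$ of one half, a gambler restricted to a single threshold thus needs, asymptotically, at least twice the order of independence given in Corollary \ref{cor:rate}.

\section{Conclusion}\label{sec:conc}

We have shown that the classical prophet inequality fails under $k$-wise independence for every $k$, and that the shortfall is $\Theta(k^{-2})^k$. The rate is the same whether the gambler knows the joint distribution or only its marginals. We have not determined $\rho_k$ exactly for any $k$, and the constants in (\ref{eq:main}) are not optimized. In particular, Theorem \ref{thm:lower} is informative only for $k\ge16$. For $k=2$ and $k=3$, our contribution is the upper bounds of Proposition \ref{prop:small}.

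\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:perturb}}\label{app:perturb}

\begin{proof}
We first bound the weights in (\ref{eq:sigma}). For $1\le i\le k$,
\[
\lambda_i=\prod_{\substack{0\le a\le k\\a\ne i}}\frac{1/10-a^2}{i^2-a^2}.
\]
In absolute value, the product of the numerators is at most $(k!)^2/(10i^2)$. The product of the denominators is
\[
\prod_{a\ne i}|i-a|\prod_{a\ne i}(i+a)=i!\,(k-i)!\cdot\frac{(k+i)!}{2i\,(i-1)!}=\frac{(k-i)!\,(k+i)!}{2}\ge\frac{(k!)^2}{2}.
\]
Hence $|\lambda_i|\le1/(5i^2)$, and $\sum_{i\ge1}|\lambda_i|<1/3$. Write $\sigma=\sigma^+-\sigma^-$ for the decomposition into positive and negative parts. The two parts have equal mass, because $\sigma$ annihilates constants. Since $\lambda_0=\prod_{a=1}^k(1-1/(10a^2))\in(0,1)$, this mass is at most $4/3$.

Next, let $L_0,\dots,L_k$ be the Lagrange basis polynomials for the nodes $0,1,\dots,k$. They have degree $k$, so $\int L_i\,d\sigma^+=\int L_i\,d\sigma^-$. Define
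\[
\nu=\sum_{i=0}^k\Bigl(\int L_i\,d\sigma^+\Bigr)[i],\qquad P=\beta+\delta(\sigma^+-\nu),\qquad Q=\beta+\delta(\sigma^--\nu).
\]
A polynomial of degree at most $k$ has the same integral under $\nu$, $\sigma^+$ and $\sigma^-$. So $P$ and $Q$ have total mass one and the same first $k$ moments as $\beta$. Also $P-Q=\delta\sigma$, which gives the two displayed properties in the lemma.

It remains to check that $P$ and $Q$ are nonnegative at each $i\le k$. For $0\le j\le n$, we have $|L_i(j)|\le n^k/i!$. Since $\delta=\frac13(2n)^{-k}$,
\[
\delta\,|\nu(i)|\le\frac49\cdot\frac{2^{-k}}{i!}.
\]
On the other hand, $(1-p)^n\ge1-np=\frac12$ and $\prod_{a<i}(1-a/n)\ge1-k^2/(2n)=\frac{19}{20}$, so
\[
\beta(i)\ge\frac{19}{40}\cdot\frac{2^{-k}}{i!}.
\]
As $19/40>4/9$, the proof is complete.
\end{proof}

\subsection{Proof of Lemma \ref{lem:q}}\label{app:q}

\begin{proof}
\emph{Monotonicity.} Clearly $\varphi\ge0$. For $y>0$,
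\[
\varphi'(y)=-\frac{6(2+\cos y)}{y^4}\,h(y),\qquad\text{where } h(y)=y-\frac{3\sin y}{2+\cos y}.
\]
We have $h(0)=0$ and $h'(y)=(1-\cos y)^2/(2+\cos y)^2\ge0$. So $\varphi$ and $q$ are nonincreasing.

\emph{Decay.} We claim that $-\sin y\le y/4$ for $y\ge0$. This is clear for $y\le\pi$ and for $y\ge4$. In between, $-\sin y\le y-\pi\le y/4$. Hence $\varphi(y)\le7.5/y^2$ and $q(z)\le(7.5/z)^2$.

\emph{Derivatives.} Integrating by parts twice gives $\varphi(y)=3\int_0^1(1-s)^2\cos(sy)\,ds$. Thus $\varphi$ is the characteristic function of a symmetric random variable in $[-1,1]$. Let $Y\in[-2,2]$ be the sum of two independent copies of that variable. Then
\[
q(z)=\E\,C(Y^2z),\qquad\text{where } C(z)=\cos\sqrt z=\sum_{j\ge0}\frac{(-z)^j}{(2j)!}.
\]
The function $C$ is entire, so $q$ is smooth and $q^{(r)}(z)=\E[Y^{2r}C^{(r)}(Y^2z)]$. It suffices to show that $|C^{(r)}|\le r!/(2r)!$ on $[0,\infty)$.

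Write $(a)_j=a(a+1)\cdots(a+j-1)$. Let $V$ have the Beta$(\frac12,r)$ distribution, so that $\E V^j=(\frac12)_j/(r+\frac12)_j$. We use the identities
\[
(2r+2j)!=(2r)!\,4^j\,(r+\tfrac12)_j\,(r+1)_j,\qquad(2j)!=4^j\,(\tfrac12)_j\,j!.
\]
Termwise differentiation gives
\[
(-1)^rC^{(r)}(z)=\sum_{j\ge0}\frac{(r+j)!\,(-z)^j}{j!\,(2r+2j)!}
=\frac{r!}{(2r)!}\sum_{j\ge0}\frac{(-z)^j}{4^j\,j!\,(r+\frac12)_j}
=\frac{r!}{(2r)!}\,\E\cos\sqrt{Vz}.
\]
The last expectation lies in $[-1,1]$ when $z\ge0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:indep}}\label{app:indep}

\begin{proof}
We first prove (\ref{eq:level}) for any cutoff $x\in(0,1]$ with $\E^\circ q(Z_n)\ge1/2$. Fix $u\le x$ and let $p_i=\Prob(R_i\le u)$, so that $\sum_ip_i=u$. Under mutual independence, (\ref{eq:accept}) gives
\begin{equation}\label{eq:indaccept}
\Prob^\circ(\tau=i)\ge\E\bigl[(S_i-R_i/4)\,1_{\{R_i\le u\}}\bigr].
\end{equation}
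Since $S_i\ge1/2$ and $u\le1$, the right side is at least $p_i/4$. Therefore
\[
S_i=\Prob^\circ(\tau=\infty)+\sum_{j\ge i}\Prob^\circ(\tau=j)\ge\frac12+\frac14\sum_{j\ge i}p_j .
\]
By (\ref{eq:rank}), $\sum_i\E[R_i1_{\{R_i\le u\}}]=u^2/2$. Also $\sum_{i\le j}p_ip_j\ge u^2/2$. So the left side of (\ref{eq:level}) is at least
\[
\frac u2+\frac14\sum_{i\le j}p_ip_j-\frac{u^2}8\ge\frac u2 .
\]

It remains to find the cutoff. Moving it from $x$ to $x'$ changes $Z_n$ with probability at most $|x-x'|$, by (\ref{eq:rank}). Hence $\E^\circ q(Z_n)$ is continuous in $x$ and tends to one as $x\to0$. Suppose that it exceeded $1/2$ at $x=1$. Then (\ref{eq:level}) and (\ref{eq:indaccept}) with $u=1$ would give $\Prob^\circ(\tau<\infty)\ge1/2$, a contradiction. The intermediate value theorem gives the required cutoff.
\end{proof}

\subsection{Proof of Lemma \ref{lem:fool}}\label{app:fool}

\begin{proof}
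Fix $w_1,\dots,w_m\ge0$. For a smooth function $f$ on $[0,\infty)$, let $\Delta_if(z)=f(z+w_i)-f(z)$, and let $\Delta_A=\prod_{i\in A}\Delta_i$ for $A\subseteq\{1,\dots,m\}$. Let $e_r$ be the $r$th elementary symmetric polynomial, and let $\|\cdot\|$ be the supremum norm on $[0,\infty)$. We claim that, if $f$ and its derivatives are bounded, then for all $r\ge0$,
\begin{equation}\label{eq:newton}
\Bigl|f(w_1+\dots+w_m)-\sum_{|A|<r}\Delta_Af(0)\Bigr|\le\|f^{(r)}\|\,e_r(w_1,\dots,w_m).
\end{equation}
For $r=0$, the sum is empty and $e_0=1$, so the claim holds. For $r\ge1$, write
\[
f(w_1+\dots+w_m)=f(0)+\sum_{i=1}^m(\Delta_if)(w_1+\dots+w_{i-1}).
\]
Apply the claim for $r-1$ to each function $\Delta_if$ and the variables $w_1,\dots,w_{i-1}$. The main terms that result are $\Delta_Af(0)$ for the nonempty sets $A$ with $|A|<r$, grouped by their largest element $i$. Since $\|(\Delta_if)^{(r-1)}\|\le w_i\|f^{(r)}\|$, the total error is at most
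\[
\|f^{(r)}\|\sum_iw_i\,e_{r-1}(w_1,\dots,w_{i-1})=\|f^{(r)}\|\,e_r(w_1,\dots,w_m).
\]
This proves (\ref{eq:newton}).

Now take $f=q$ and $w_i=W_i$. Each term $\Delta_Aq(0)$ is a bounded function of fewer than $r$ of the weights, so it has the same mean under $\E$ and $\E^\circ$. Under either law,
\[
\E\,e_r(W_1,\dots,W_m)=e_r(\E W_1,\dots,\E W_m)\le\frac{30^r}{r!}.
\]
By Lemma \ref{lem:q}, both expectations in the statement lie within $120^r/(2r)!$ of the same number.
\end{proof}

\subsection{Proof of Proposition \ref{prop:threshold}}\label{app:threshold}

\begin{proof}
Let $n=k+1$, $p=1/(2n)$ and $\delta=p^n/2$. Take
\[
Q=\beta,\qquad P(j)=\beta(j)+\delta(-1)^j\binom nj .
\]
Since $\beta(j)\ge\binom njp^n$, the distribution $P$ has full support. It matches $\beta$ to order $k$, because an $n$th difference annihilates polynomials of degree less than $n$. Use the instance (\ref{eq:instance}) with
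\[
d=2\delta\,4^{-n}=(8n)^{-n},\qquad v=1+d,\qquad c=1+d/8,
\]
and with $\epsilon$ small.

Consider the threshold $v$ with tie-breaking probability $s$, and let $g=1-(1-ps)^n\le s/2$. The rule stops in the middle stage with probability $g-\delta s^n$. Conditional on $J=1$, it does so with probability $g$. It therefore earns
\[
v(g-\delta s^n)+1-g\le1+\frac{ds}2-\delta s^n .
\]
This is at most $1$ if $s\ge1/4$, and at most $c$ if $s<1/4$. A threshold in $(c,v)$ is equivalent to $s=1$. A threshold above $v$ earns at most $1$, a threshold below $c$ earns $c$, and the threshold $c$ is a mixture of cases already covered. So no single-threshold rule earns more than $c$.

For $N\sim P$, we have $\Prob(N\ge1)\ge\E N-\E\binom N2\ge3/8$. As $\epsilon\to0$, the prophet earns at least $D-o(1)$, where
\[
D-2c=\frac{7d}8\,\Prob(N\ge1)-\frac d8\ge\frac{13d}{64}.
\]
Since $d<10^{-4}$, we have $c/(2c+13d/64)<\frac12-\frac d{20}$. Any sufficiently small $\epsilon$ therefore gives the required instance.
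\end{proof}

\end{document}
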